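# Sympathetic cooling of a Lithium Fermi gas below the hole-heating limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest temperature to which an ideal Bose condensate can cool a lossy Fermi gas is derived from the kinetic equation of a uniform mixture. For a small ratio $\eta$ of loss rate to collision rate, we prove that continuous cooling stops at $(T/T_F)^2\simeq(2\eta/\pi^2)\ln(\Lambda/\eta)$, with $\Lambda$ in closed form. This replaces the numerical law $T\propto\eta^{0.44}$. One final cut into the Fermi sea beats this limit by a factor that diverges as $\eta\to0$, and is optimal among all removal schedules that keep the same number of atoms. For $^6$Li in $^7$Li at $\eta=10^{-4}$, the predicted $T/T_F$ falls from $0.013$ to $0.004$ with half of the atoms retained.

---

Identical fermions hardly collide at low temperature, so they are often cooled by contact with bosons. Schreck *et al.* brought $^6$Li to $2.2(0.8)$ times the Fermi temperature $T_F$ by evaporating $^7$Li [1]. Degeneracy followed soon after [2], and later experiments reached a few percent of $T_F$ [3]. Recently, Karpov *et al.* obtained $T/T_F\simeq0.024$ in an erbium bath [4].

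In Ref. [1], cooling stopped when the heat capacity of the coolant fell below that of the fermions. This restriction disappears for a condensed coolant [5]. Atom loss sets a more basic limit, because each lost fermion leaves a hole in the Fermi sea [6]. Carr, Bourdel and Castin studied this limit for an ideal condensate at zero temperature [7]. A Fermi-Dirac ansatz gives a temperature proportional to the cube root of the loss rate, in a box [7] as in a harmonic trap [8]. Numerical integration of the kinetic equation gives lower temperatures, a non-thermal distribution and an exponent $0.44$ [7]. To our knowledge this remains the best result for that model, and the exponent has not been derived.

In this Letter, we solve the model of Ref. [7] for weak loss, for any two unequal masses, and show how to go below its limit. The method is to cool the full sample and then discard the top of the Fermi sea. Removing fermions after bosons was proposed in Ref. [9], and spilling is an established way to prepare few-atom states [10]. The new results are the exact loss-limited temperatures with and without the cut, and the optimality of the cut. They are theorems about a kinetic equation. We report no measurement or simulation, and claim no experimental record.

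The model is as follows. Polarized fermions of mass $m_F$ in a box scatter off bosons of mass $m_B$ and density $n_B$. The bosons are at rest, and are evaporated once scattered. Let

$$r=\frac{|m_B-m_F|}{m_B+m_F}>0,\qquad b=r^2,\qquad \eta=(1-b)\frac{\gamma_{\rm loss}}{\gamma_{\rm coll}} .$$

Here $\gamma_{\rm loss}$ is the fermion loss rate and $\gamma_{\rm coll}=n_B\sigma v_F$ is the bare collision rate at the initial Fermi velocity. We measure energies $x$ in units of the initial Fermi energy $E_F$, and time in units of $(1-b)/\gamma_{\rm coll}$. An $s$-wave collision takes a fermion from $x$ to an energy uniformly distributed in $[bx,x]$. The occupations $f$ of particles and $h=1-f$ of holes therefore obey

$$\sqrt x\,\partial_t h=F[h]\equiv(1-h)(\eta\sqrt x+B)-hA,\qquad A=\int_x^{x/b}\!f,\quad B=\int_{bx}^x\!h. \tag{1}$$

This is Eq. (33) of Ref. [7], where a duty factor $3/8$ is included in $\gamma_{\rm coll}$. The initial state is fixed and satisfies $\int\sqrt x f=2/3$, $h\ge h_0>0$, and $f=0$ above some energy $X$. A thermal distribution truncated at the trap depth is an example.

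The Fermi energy of the remaining atoms is $\mu=e^{-2\eta t/3}$. The numbers of holes below $x$ and of particles above $x$ are

$$Q=\int_0^x\!\sqrt y\,h\,dy,\qquad M=\int_x^\infty\!\sqrt y\,f\,dy,\qquad Q-M=\tfrac23\big(x^{3/2}-\mu^{3/2}\big). \tag{2}$$

Put $S=\min(Q,M)$. Then $m=S(\mu)$ is the number of atoms outside the Fermi sea, and $p=3m/(2\mu^{3/2})$ is their fraction. The energy above the ground state is $E=\int S\,dx$. As in Ref. [7], $T$ is the temperature of the ideal gas with the same energy and atom number. Thus $\theta=T/T_F$ increases with $E/\mu^{5/2}$, and the Sommerfeld expansion gives

$$E=\frac{\pi^2}{6}\mu^{5/2}\theta^2\,[1+O(\theta^2)]. \tag{3}$$

Our results involve the constant $D=2r^3/[(1-r)^2(1+2r)]$ and the functions

$$G(x)=\begin{cases}\dfrac{3D}{2r}\sqrt x,& x\le b,\\[2mm] \dfrac{(1-D)x^{3/2}+D}{1-x},& b<x<1,\end{cases}\qquad J(y)=\int_0^y G(x)\,\frac{3x-y}{2\sqrt x}\,dx. \tag{4}$$

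We prove three statements in the limit $\eta\to0$ (numerical values are collected in Table I).

*(i) Continuous cooling.* Over any fixed number $\ell$ of trap lifetimes,

$$\min_{0\le t\le \ell/\eta}\theta^2=\frac{2\eta}{\pi^2}\Big[\ln\frac{\Lambda}{\eta}+o(1)\Big],\qquad \Lambda=3\pi e^{2\Omega}, \tag{5}$$

$$\Omega=\ln(1-r^2)-\frac74+r^2+\frac{3r^4}4+D\Big[2\ln\frac2{1+r}-\frac54+\frac{9r}4-r^2+\frac{9r^3}8-\frac{3r^4}4\Big].$$

This value is reached, for instance, at $t=\eta^{-0.6}$, where $p\simeq\sqrt{3\eta/\pi}$.

*(ii) Cooling followed by a cut.* Fix $0<q<1$. At $t=\eta^{-0.6}$, remove the most energetic fermions so that a fraction $q$ of the initial number remains. Then

$$\theta^2=\frac{4J(q^{2/3})}{\pi^2q^{5/3}}\,\eta+o(\eta),\qquad p=\frac{J'(q^{2/3})}{q}\,\eta+o(\eta). \tag{6}$$

The logarithm has disappeared from $\theta^2$, and $p$ has dropped from order $\sqrt\eta$ to order $\eta$.

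*(iii) Optimality.* Allow any additional removal of fermions, depending on energy and time, and any modulation of the collision rate between zero and its full value. No such sequence that ends with a fraction $q$ of the atoms has $\theta^2$ or $p$ smaller than (6), up to $o(\eta)$.

We now give the proof in four steps, and then apply it to the cut. Throughout, $t\le\ell/\eta$, and $c,C$ denote positive constants independent of $\eta$ and $t$.

Since $A,B\le Cx$, Eq. (1) is a Lipschitz differential equation for bounded functions on $[0,X]$. It has a unique solution, with $0\le f\le1$ and $f=0$ above $X$. It also obeys a comparison principle, as exclusion processes do [11]. Suppose that $0\le\bar h\le1$ and that $\sqrt x\,\partial_t\bar h\ge F[\bar h]$ wherever $\bar h<1$. At points where $h>\bar h$, Eq. (1) gives

$$\partial_t(h-\bar h)\le C\sup(h-\bar h)_+ .$$

By Gronwall's lemma, $h\le\bar h$ persists if it holds initially. In the same way, a lower barrier needs checking only where it is positive. The argument still applies if, at some energies, $A$ or $B$ is kept at its actual value and treated as a given coefficient.

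The first step shows that the gas approaches a filled Fermi sea. Consider

$$V=\mu-\int f\,dx=\frac12\int S\,x^{-3/2}dx\ \ge\ cE .$$

Equation (1) gives $\dot V\le\eta-I$, where

$$I=\int_1^{1/b}(1-k^{-1/2})\,\Gamma(k)\,dk,\qquad \Gamma(k)=\int\!\sqrt y\,h(y)f(ky)\,dy\le Ck^{-3/2}.$$

We control distant particle-hole pairs through intermediate levels, in the spirit of the path arguments for exclusion processes [11]. Because $f+h=1$, we have $h(y)f(kly)\le h(y)f(ky)+h(ky)f(kly)$, and hence

$$\Gamma(kl)\le\Gamma(k)+k^{-3/2}\Gamma(l).$$

Let $\beta=b^{-1/3}$ and $\Gamma_s=\sup_{j\ge\beta^3}\Gamma(j)$. Fix $kl\ge\beta^3$ and average over $k\in[\beta,\beta^2]$, so that $l\ge\beta$. Since $\int_\beta^{\beta^3}\Gamma\le CI$, this yields $\Gamma_s\le CI+\beta^{-3/2}\Gamma_s$, that is $\Gamma_s\le CI$. Consequently $\Gamma(k)\le CI^{3/4}k^{-3/8}$ for $k\ge1/b$, and

$$W\equiv\int QM\,dx=\iint_{y<z}(z-y)\sqrt{yz}\,h(y)f(z)\le C\int_1^\infty\frac{k-1}{k^2}\,\Gamma(k)\,dk\le CI^{3/4}.$$

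Here we used $z=ky\le X$ and $I\le C$.

Next we bound $V$ by $W$. On $[\mu/2,3\mu/4]$, Eq. (2) gives $M\ge c$, so $Q(\mu/2)\le CW$. The region $x<\mu/2$ therefore contributes at most $\int\min(1,CWx^{-3/2})\,dx\le CW^{2/3}$ to $V$. Above $\mu/2$ we use $S^2\le QM$ for $|x-\mu|<d$, and $S\le CQM/|x-\mu|$ elsewhere. This contributes at most $C(\sqrt{dW}+W/d)$, and we take $d=W^{1/3}$. Thus $V\le CW^{2/3}\le CI^{1/2}$. It follows that $\dot V\le\eta-cV^2$, whence

$$E\le C(\sqrt\eta+1/t). \tag{7}$$

The second step concerns the particle flux $\Phi$ through the energy $x$:

$$\partial_tM=-\eta M-\Phi,\qquad \Phi=\iint_{bz<y<x<z}h(y)f(z)\,dy\,dz .$$

For $x\ge\mu/2$ and $y<x<z$, the kernel $\mathbf 1_{y>bz}/\sqrt{yz}$ differs from $1/x$ by at most $C(z-y)$. Indeed, either $y\le bz$ and $z-y\ge(1-b)x$, or both quantities lie between $1/z$ and $1/y$, with $y>bx$. Integration against $\sqrt{yz}\,h(y)f(z)$ gives

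$$\Big|\Phi-\frac{QM}{x}\Big|\le C\Big(M\int_0^xQ+Q\int_x^\infty M\Big). \tag{8}$$

At $x=\mu$ the right side is $CmE$, and $E\le Xm$. The motion of $\mu$ adds a term between $0$ and $\eta$ to $\dot m$. Hence

$$-\eta m-Cm^2\le\dot m\le C(\eta+E^2)-m^2/2 .$$

With (7) and $m(0)>0$, we obtain

$$\frac{c}{1+t}\le m\le C(\sqrt\eta+1/t). \tag{9}$$

The third step determines the holes inside the sea. Set $t_0=\eta^{-0.48}$ and $\epsilon=\eta^{0.47}$. These exponents, like those below, serve only to separate scales. Consider a time $t\ge t_0$, and rescale energy and time so that $\mu=1$ at that instant. This leaves (1) unchanged except that $\eta$ becomes $\eta/\sqrt\mu$, a change by a bounded factor.

Over the preceding interval of length $t_0/2$, Eq. (9) gives $\int\sqrt x\,|f-\mathbf 1_{x<1}|=o(\epsilon)$. Let $a(x)=\min(x/b,1)-x$. Then $A=a+o(\epsilon)$ for $b^2\le x<1$, and $A\le a$ for $x\le b$. This leads to the linear operator

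$$L\phi=a\phi-\int_{bx}^x\phi .$$

The function $G$ is continuous at $x=b$, and substitution shows that $h_*=\frac23G'$ solves $Lh_*=\sqrt x$. We also introduce $g=x^{-3/2}$ for $x\le b$ and $g=(8/b)(1-x)^{-3}$ for $x>b$. In the first range $Lg=(1/r-1)^2x^{-1/2}$, and in the second $Lg\ge(2/b)(1-x)^{-2}$. Therefore

$$Lg\ge c\,ag,\qquad 0<h_*\le C\,ag,\qquad a^2h_*\le C. \tag{10}$$

Let $s$ be the time since the start of the interval, and define

$$\phi_\pm=\eta h_*\pm\lambda g,\qquad \lambda=\epsilon^3+e^{-\nu\epsilon s}.$$

We claim that $\min(1,\phi_+)$ and $\max(0,\phi_-)$ are barriers for a small constant $\nu>0$. At $s=0$ they equal $1$ and $0$. Where $\phi_+<1$ we have $g<\epsilon^{-3}$, and so $a\ge c\epsilon\sqrt x$. Where $\phi_->0$, Eq. (10) gives $a\ge c\epsilon^3/\eta\ge c\epsilon$. In both cases $\sqrt x\,|\partial_s\phi_\pm|\le C\nu\lambda ag$. It thus suffices to show $F\le-c\lambda ag$ for the upper barrier and $F\ge c\lambda ag$ for the lower one. We use (10) and $\eta\epsilon\le\lambda$.

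For the upper barrier and $x\ge b^2$, we keep the actual $A$ and find

$$F\le-\lambda Lg+o(\epsilon)\phi_+\le-c\lambda ag .$$

For $x<b^2$ we have $\phi_+(z)\le\phi_+(x)\sqrt{x/z}$ on $[x,x/b]$. The barrier then has $A\ge a(1-\phi_+)+\frac{1-r}{1+r}a\phi_+$. Since $\phi_+\ge\lambda g$,

$$F\le-(1-\phi_+)\lambda Lg-\frac{1-r}{1+r}\,a\phi_+^2\le-c\lambda ag .$$

For the lower barrier, $a\phi_-\le C\eta/a=o(\epsilon)$ and $\phi_-=o(1)$. With the actual $A$,

$$F\ge(1-\phi_-)\lambda Lg-(a\phi_-+A-a)\phi_-\ \ge\ c\lambda ag. \tag{11}$$

This proves the claim. At the end of the interval the exponential in $\lambda$ is negligible, so

$$|h-\eta h_*|\le2\epsilon^3g\qquad(0<x<1). \tag{12}$$

For $x\ge1+\epsilon$ we have $B\ge(1-b)(x-1)/2$. Take $\bar f=[X/(x-1)]^ne^{-\nu\epsilon s}$ with $n\ge1+4/(1-b)$. Then $\int_x^\infty\bar f\le B\bar f/2$, so $\min(1,\bar f)$ is an upper barrier for $f$ when $\nu$ is small. Hence $f\le\eta^2$ above $1+\epsilon$ at time $t$.

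We integrate (12), using $0\le h\le1$ for $x<\epsilon^2$. An integration by parts shows that $J(y)=\frac32\int_0^y(y-x)\sqrt x\,h_*\,dx$. For $y\le1-\epsilon$ we get

$$\int_0^yQ\,dx=\frac{2\eta}3J(y)+O\Big(\epsilon^3\ln\frac1\epsilon+\frac{\epsilon^3}{1-y}\Big). \tag{13}$$

To evaluate $J$ near $1$, put $k=\sqrt x$. Then $J(1-\delta)=\int_0^{\sqrt{1-\delta}}(3k^2-1)G\,dk+o(1)$. Here $G=3Dk/(2r)$ for $k<r$, and $G=k^3/(1-k^2)+D[k+1/(1+k)]$ for $k>r$. These elementary integrals give

$$J(1-\delta)=\ln(1/\delta)+\Omega+o(1). \tag{14}$$

In particular, (13) with $y=1-\epsilon$, together with $S\le m$, shows that $E\le C\epsilon^2$ for all $t\ge t_0$.

The fourth step treats the Fermi edge $|x-1|\le\delta$, with $\delta=\eta^{0.4}$. Take $t\ge\eta^{-0.49}$, again rescaled to $\mu(t)=1$. Consider times $t'$ between $t_1=\max(t_0,t-\eta^{-0.51})$ and $t$, and put

$$w^2=2\eta/3,\qquad u=x-1+w^2(t'-t).$$

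In this region $Q,M=O(\delta)$ and $Q=M+u+O(\delta^2)$. Both integrals in (8) are at most $E+C\delta^2\le C\delta^2$. The kinetic equation therefore reduces to a Riccati equation,

$$\partial_{t'}M=-M(M+u)+O(\delta^3). \tag{15}$$

Without the error term, it has the travelling solution

$$P(u)=w\,e^{-u^2/2w^2}\Big/\int_{-\infty}^{u/w}e^{-z^2/2}\,dz .$$

This is the inverse Mills ratio of the Gaussian. It satisfies $P>0$, $P+u>0$ and $c(w+|u|)\le\max(P,P+u)\le|u|+Cw$.

The difference $\Delta=M-P$ obeys $\partial_{t'}\Delta=-\kappa\Delta+O(\delta^3)$, with $\kappa=M+P+u$. Since $M\ge0$, $M+u\ge-C\delta^2$ and $\delta^2\ll w$, we have $\kappa\ge c(w+|u|)$. Hence

$$\Delta(t)=\Delta(t_1)\,e^{-\int\kappa\,dt'}+O(\eta^{0.7}). \tag{16}$$

If $t-t_1=\eta^{-0.51}$, the exponential is below $\exp(-c\eta^{-0.01})$, and $M=P+O(\eta^{0.7})$. The edge then carries the energy

$$\int_{1-\delta}^{1+\delta}S\,dx=\int_{-\delta}^{\delta}P\,du-\frac{\delta^2}2+O(\eta^{1.1})=w^2\Big[\ln\frac{\sqrt{2\pi}\,\delta}{w}+o(1)\Big]. \tag{17}$$

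We add (13) at $y=1-\delta$, whose error is $O(\eta^{1.01})$. By (14) the auxiliary scale $\delta$ cancels:

$$E=\frac\eta3\Big[\ln\frac\Lambda\eta+o(1)\Big]. \tag{18}$$

Also $m\simeq P(0)=w\sqrt{2/\pi}$. At $t=\eta^{-0.6}$ we have $\mu=1-O(\eta^{0.4})$, so (3) gives the values of $\theta$ and $p$ stated in (i).

It remains to exclude lower temperatures at other times. Wherever (18) applies, undoing the rescaling can only increase $\eta$. For $t\le\eta^{-0.49}$, the bounded slope of $S$ and (9) give $E\ge cm^2\ge c\eta^{0.98}$, which exceeds (18).

In the remaining range $t_1=t_0$, and $u$ changes by at most $C\eta^{0.49}$. By (9), $m(t_0)\ge c\eta^{0.48}\gg w$. For a small constant $c_1$ we therefore have $\Delta(t_0)\ge0$ wherever $|u|\le c_1\eta^{0.48}$. Elsewhere $\int\kappa\,dt'\ge c\eta^{-0.01}$. In both cases (16) gives $M\ge P-O(\eta^{0.7})$, so (17) and (18) hold as lower bounds. This proves (i).

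The origin of the logarithm is now visible. Holes climb towards the Fermi surface and are slowed by Pauli blocking, so they accumulate as $h\simeq2\eta/[3(1-x)^2]$. Each decade of depth, from $\sqrt\eta$ to $1$, stores the same energy. A cut at finite depth removes almost all of these decades.

To prove (ii), let $x_c=q^{2/3}$, the Fermi energy after the cut. By (12), $Q(x)=\frac23\eta J'(x)+o(\eta)$ uniformly for $x$ bounded away from $1$. The knife must therefore be placed at $x_c+O(\eta)$. It leaves $m=Q(x_c)$ and $E=\int_0^{x_c}Q\,dx+O(\eta^2)$. Equations (13) and (3) then give (6).

For (iii) we first need a lower bound on $h$ at all times. We return to the original units, fix a small $\xi>0$, and set $\phi=\eta(h_*-\xi g)$. Since $\mu\le1$, we have $A\le a+m$ for $x<1$. Where $\phi>0$, Eq. (10) gives $a\ge c\xi$, $a\phi\le C\eta/\xi$ and $\phi\le C\eta/\xi^2$. The first inequality of (11), with $\lambda=\eta\xi$, becomes

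$$F\ge\eta\,ag\,(c\xi-C\eta/\xi-Cm).$$

By (9), this is positive for small $\eta$ once $t\ge t_\xi=C/\xi$. Up to $t_\xi$ we have $h\ge h_0e^{-Ct_\xi}\ge\phi$ for small $\eta$. Hence

$$h(x,t)\ge\eta\,(h_*-\xi g)_+\qquad\text{for all }t\le\ell/\eta. \tag{19}$$

Now consider any sequence allowed in (iii), with hole distribution $\tilde h$ and with the collision rate multiplied by $\chi(t)\in[0,1]$. Put $\tau=\int_0^t\chi$. The function $h(x,\tau(t))$ obeys an equation with the same collision term as $\tilde h$, but with the smaller loss rate $\eta\chi$ and no removal. By comparison, $\tilde h(x,t)\ge h(x,\tau)$. Instantaneous cuts preserve this inequality.

If a fraction $q$ of the atoms survives, then $e^{-\eta\tau}\ge q$, so (19) applies with $\ell=\ln(1/q)$. The final state has $\tilde m=\tilde Q(x_c)$ and $\tilde E\ge\int_0^{x_c}\tilde Q\,dx$. We insert (19), let $\eta\to0$, and then let $\xi\to0$ by monotone convergence. This gives (6) as a lower bound, uniformly over all sequences, and proves (iii).

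More quantitatively, Eq. (5) can be tested against the published numerical solutions of Ref. [7], with no adjustable parameter. For $^6$Li in $^7$Li, $r=1/13$ and $\Lambda=0.285$. At $\gamma_{\rm loss}/\gamma_{\rm coll}=8.27\times10^{-3}$ we obtain $\theta=0.077$, against the reported $0.081$. At $\eta=10^{-4}$ we obtain $0.0127$, against $0.0125$ from the published fit. For $^6$Li in $^{23}$Na, $\Lambda=0.59$, and a loss ratio of $1.25\times10^{-2}$ gives $0.084$, against $0.089$. The local exponent of (5) is

$$\frac{d\ln\theta}{d\ln\eta}=\frac12-\frac1{2\ln(\Lambda/\eta)},$$

which equals $0.44$ for lithium at $\eta=10^{-4}$. The fitted power is thus a square root with a logarithmic correction.

For lithium $D=1/1080$, and $J$ is close to its $r\to0$ form,

$$J(y)=\tfrac12(3-y)\big[-\ln(1-y)-y\big]-\tfrac34y^2 .$$

Equation (6) gives $\theta\simeq0.42\sqrt\eta$ for $q=1/2$ and $\theta\simeq0.25\sqrt\eta$ for $q=1/8$. As an example, take the 130 s trap lifetime of Ref. [1], the interisotope scattering length $40.8\,a_0$ [12], $T_F=1\,\mu$K and $n_B=2.5\times10^{13}\,{\rm cm}^{-3}$. Then $\gamma_{\rm coll}=77\,{\rm s}^{-1}$ and $\eta=10^{-4}$. The two cuts go below the continuous-cooling limit by factors of 3 and 5.

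Finally, several restrictions matter for an experiment. As in Ref. [7], the coolant is ideal and at zero temperature. Trap inhomogeneity and coolant interactions are not treated. The results are asymptotic, and the proof supplies no numerical error bar at a given $\eta$. After the cut, losses raise $\theta^2$ at the rate $8\gamma_{\rm loss}/(5\pi^2)$ [6,7], so that for $q=1/2$ it doubles in about $1/\gamma_{\rm coll}$.

We have also assumed a sharp and sudden knife. An edge of width $\Delta x$ adds $O(\Delta x^2)$ to $E$ and $O(\Delta x)$ to $p$. For a cut faster than $1/\gamma_{\rm coll}$, the time-energy relation then requires $\hbar\gamma_{\rm coll}/E_F\ll\sqrt\eta$ to reach the temperature in (6), and $\hbar\gamma_{\rm coll}/E_F\ll\eta$ to reach the value of $p$. In our example $\hbar\gamma_{\rm coll}/E_F=6\times10^{-4}$, which meets the first condition but not the second.

In summary, we have derived the hole-heating limit of continuous sympathetic cooling, including the constant under its logarithm, and shown that one final cut goes below it. The cut lowers $(T/T_F)^2$ from order $\eta\ln(1/\eta)$ to order $\eta$, and the fraction of atoms outside the Fermi sea from order $\sqrt\eta$ to order $\eta$. Both coefficients are the best that removal of atoms can achieve.

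**Table I.** Predictions for $^6$Li cooled by $^7$Li at $\eta=10^{-4}$. The first two rows evaluate Eqs. (39) and (28) of Ref. [7]. The others evaluate statements (i) and (ii) without their remainders.

| | Fraction kept | $T/T_F$ | $p$ |
|---|---|---|---|
| Fermi-Dirac ansatz [7] | $\simeq1$ | 0.022 | – |
| Numerical fit [7] | $\simeq1$ | 0.0125 | – |
| Continuous cooling, Eq. (5) | $\simeq1$ | 0.0127 | $9.8\times10^{-3}$ |
| Final cut, Eq. (6) | 1/2 | 0.0042 | $1.8\times10^{-4}$ |
| Final cut, Eq. (6) | 1/8 | 0.0025 | $5.2\times10^{-5}$ |

---

[1] F. Schreck, G. Ferrari, K. L. Corwin, J. Cubizolles, L. Khaykovich, M.-O. Mewes and C. Salomon, Phys. Rev. A **64**, 011402(R) (2001).

[2] A. G. Truscott *et al.*, Science **291**, 2570 (2001); F. Schreck *et al.*, Phys. Rev. Lett. **87**, 080403 (2001).

[3] Z. Hadzibabic *et al.*, Phys. Rev. Lett. **91**, 160401 (2003); M. Delehaye *et al.*, Phys. Rev. Lett. **115**, 265303 (2015).

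[4] K. Karpov, J. Auch, E. Heidt, F. Kiesel, A. De Martino and C. Groß, arXiv:2607.15616 (2026).

[5] L. D. Carr and Y. Castin, Phys. Rev. A **69**, 043611 (2004).

[6] E. Timmermans, Phys. Rev. Lett. **87**, 240403 (2001).

[7] L. D. Carr, T. Bourdel and Y. Castin, Phys. Rev. A **69**, 033603 (2004). Equation numbers refer to arXiv:cond-mat/0305441. Temperatures there are divided by the chemical potential, which changes the ratio by less than 1% in the cases quoted.

[8] Z. Idziaszek, L. Santos and M. Lewenstein, arXiv:cond-mat/0501613 (2005).

[9] M. Wouters, J. Tempere and J. T. Devreese, Phys. Rev. A **66**, 043414 (2002).

[10] A. M. Dudarev, M. G. Raizen and Q. Niu, Phys. Rev. Lett. **98**, 063001 (2007); F. Serwane *et al.*, Science **332**, 336 (2011).

[11] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985); C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999).

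[12] F. A. van Abeelen, B. J. Verhaar and A. J. Moerdijk, Phys. Rev. A **55**, 4377 (1997).
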